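\documentclass[12pt]{amsart}
\usepackage[text={470pt,650pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of strong replica symmetry]{A short proof of strong replica symmetry\\ in optimal Bayesian inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbier and Panchenko proved that, in optimal Bayesian inference with a self-averaging free energy, a small amount of side information makes all multioverlaps concentrate. We give a short and elementary proof of their theorem, for binary and for bounded spins, with their perturbation. It rests on the fact that adding one side observation to a Poisson number of them hardly moves posterior means. The argument uses neither the Franz--de Sanctis identities nor the Aldous--Hoover representation. It also removes three hypotheses of the theorem: concentration of the overlap, symmetry between spins, and factorisation of the prior.
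\end{abstract}

\maketitle

\section{Introduction}

A statistician who knows how a signal and the data were generated can write down the exact posterior. This posterior is the Gibbs measure of a disordered spin system with a special feature: the signal is itself a sample from it. Such systems tend to be replica symmetric. For densely connected models, what one usually needs is the concentration of the overlap of two samples, or replicas. For models on sparse graphs, such as error-correcting codes and block models, the order parameter is the whole empirical distribution of the one-spin marginals \cite{Mon,CKPZ}. Its moments are the posterior means of the \emph{multioverlaps}, which involve any number of replicas.

Barbier and Panchenko \cite{BP} showed that all multioverlaps concentrate, under the posterior and the disorder together, once weak gaussian and exponential side channels are added to the model. They called this \emph{strong replica symmetry}. Their proof obtains overlap concentration from the gaussian channels, and identities of Franz--de Sanctis type \cite{FdS} from the exponential ones. It then argues by contradiction in a subsequential limit, described by the Aldous--Hoover representation, where a decoupling lemma and an analyticity argument lead to the result. Dominguez and Mourrat \cite[Appendix C]{DM} gave a finitary version and applied it to the sparse stochastic block model, and Barbier, Panchenko and S\'aenz \cite{BPS} proved an analogue for log-concave measures. Both works again go through the Aldous--Hoover representation, and we know of no earlier proof that avoids it.

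In this note we prove the theorem by estimating a covariance at finite $N$. Let $X$ be the posterior mean of a multioverlap. The derivative of the free entropy in the strength $t$ of a side channel concentrates, so it is almost uncorrelated with $X$. The covariance of the two can be computed by adding one observation to the channel, and \emph{this observation hardly changes $X$}. It follows that $X$ is almost uncorrelated with the empirical average of an explicit function $\phi_t'$ of the marginals. Expanding at $t=0$, we find that the same holds for every polynomial in the moments of the marginals. But $X$ is itself such an average, so its variance is small. The same stability under one more observation controls the thermal fluctuations, and the gaussian channels are never used.

Several ingredients come from \cite{BP}: the perturbation, the use of convexity and of the Poisson distribution, and the idea of reaching the multioverlaps inductively through derivatives at $t=0$. We prove all that we need of them. The stability estimate, Lemma~\ref{lem:stab}, is a variant of the argument behind the pinning lemma of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}; see also \cite{CKPZ}, and \cite{EM} for gaussian observations. That argument is normally used for thermal fluctuations. The simplification here comes from applying it to the quenched ones as well.

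\section{Setting and main results}

\subsection{Base model}
Let $\Sigma$ be $\{-1,1\}$ or $[-1,1]$. For each $N$ we have a random signal $\sigma^*\in\Sigma^N$ and data $Y$, in which we include all hyperparameters. We are also given a finite measure $\nu_N(d\sigma\mid Y)$ which, once normalised, is the conditional law of $\sigma^*$ given $Y$. Typically $\nu_N$ is the prior multiplied by the likelihood. The base model may depend on a parameter $\lambda_0$, with an arbitrary distribution.

To recover the model of \cite{BP}, count its gaussian side observations as part of $Y$, their likelihood as part of $\nu_N$, and their signal-to-noise parameters as $\lambda_0$.

\subsection{Perturbed model and multioverlap concentration}

\subsubsection*{Perturbed model}
The exponential side channels of \cite{BP} are described by a countable family of polynomials $(P_I)_{I\in\II}$. For Ising spins,
\begin{equation}\label{eq:ising}
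\II=\{1,2,\ldots\}\,,\qquad P_k(x)=2^{-k}x\,.
\end{equation}
For soft spins, let $\mathbb D=\{2^{-k}:k\ge1\}$ and $\II=\bigcup_{d\ge1}\mathbb D^d$, fix an injection $\iota:\II\to\{0,1,\ldots\}$, and set
\begin{equation}\label{eq:soft}
P_I(x)=2^{-\iota(I)-d}\sum_{p=0}^{d-1}a_px^p\qquad\text{for}\quad I=(a_0,\ldots,a_{d-1})\,.
\end{equation}
In both cases $\|P_I\|_\infty\le1/2$ and $\sum_I\|P_I\|_\infty<\infty$.

Let $s_N>0$. For $I\in\II$ and $j\ge1$ take $\pi_I\sim\mathrm{Poiss}(s_N)$, a uniform site $i_{jI}\in\{1,\ldots,N\}$ and $\xi_{jI}\sim\mathrm{Exp}(1)$, all independent of each other and of $(\sigma^*,Y)$. Given $\lambda_I\in[1/2,1]$, channel $I$ reveals $\pi_I$ and the pairs $(i_{jI},y_{jI})_{j\le\pi_I}$, where
\[
y_{jI}:=\frac{\xi_{jI}}{1+\lambda_IP_I(\sigma^*_{i_{jI}})}\,.
\]
We write $W$ for $Y$ together with everything the channels reveal, and $\lambda=(\lambda_0,(\lambda_I)_{I\in\II})$. The perturbation Hamiltonian and the free entropy are
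\begin{align*}
\mathcal H_N^{\rm exp}(\sigma)&:=\sum_{I\in\II}\sum_{j\le\pi_I}\Big(\ln\big(1+\lambda_IP_I(\sigma_{i_{jI}})\big)-\lambda_I\,y_{jI}\,P_I(\sigma_{i_{jI}})\Big)\,,\\
F_N(\lambda)&:=\ln\int e^{\mathcal H_N^{\rm exp}(\sigma)}\,\nu_N(d\sigma\mid Y)\,.
\end{align*}
The bracket $\la\,\cdot\,\ra$ averages over independent replicas $\sigma=\sigma^1,\sigma^2,\ldots$ of the Gibbs measure proportional to $e^{\mathcal H_N^{\rm exp}}\nu_N$. The symbols $\E$, $\Var$ and $\Cov$ refer to the remaining randomness at fixed $\lambda$. Finally $\E_\lambda$ averages over $\lambda$, whose coordinates are independent, each $\lambda_I$ being uniform on $[1/2,1]$.

\subsubsection*{The Nishimori identity}
The Gibbs measure is the posterior given $W$ (see the Appendix). That is, for bounded measurable $f$,
\begin{equation}\label{eq:nishi}
\la f(\sigma)\ra=\E[f(\sigma^*)\mid W]\,.
\end{equation}

\subsubsection*{Main results}
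Define $v_N$ by\footnote{For soft spins, the range of $\lambda_I$ in this supremum is printed as $[1,2]$ in \cite{BP}. We read it as $[1/2,1]$, the range used everywhere else in that paper.} $Nv_N:=\sup_\lambda\Var F_N(\lambda)$. Our only hypothesis is
\begin{equation}\label{eq:hyp}
s_N\to\infty\qquad\text{and}\qquad Nv_N/s_N^2\to0\,.
\end{equation}
The multioverlaps are
\[
R^{(k_1,\ldots,k_n)}_{1,\ldots,n}:=\frac1N\sum_{i\le N}(\sigma_i^1)^{k_1}\cdots(\sigma_i^n)^{k_n}\,,\qquad R_{1,\ldots,n}:=R_{1,\ldots,n}^{(1,\ldots,1)}\,.
\]

\begin{theorem}[Ising spins]\label{th:ising}
Let $\Sigma=\{-1,1\}$, with the channels \eqref{eq:ising}. If \eqref{eq:hyp} holds then, for every $n\ge1$,
\[
\lim_{N\to\infty}\E_\lambda\E\big\la(R_{1,\ldots,n}-\E\la R_{1,\ldots,n}\ra)^2\big\ra=0\,.
\]
\end{theorem}

\begin{theorem}[Soft spins]\label{th:soft}
Let $\Sigma=[-1,1]$, with the channels \eqref{eq:soft}. If \eqref{eq:hyp} holds then, for all $n\ge1$ and $k_1,\ldots,k_n\ge1$,
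\[
\lim_{N\to\infty}\E_\lambda\E\big\la\big(R^{(k_1,\ldots,k_n)}_{1,\ldots,n}-\E\la R^{(k_1,\ldots,k_n)}_{1,\ldots,n}\ra\big)^2\big\ra=0\,.
\]
\end{theorem}

These results contain Theorems 2.2 and 2.6 of \cite{BP}. There $s_N/\sqrt N\to\infty$, so \eqref{eq:hyp} holds in the usual case of bounded $v_N$. Concentration of the free entropy is a standing assumption of \cite{BP}, although it is not repeated in those two statements: \eqref{eq:hyp} is exactly the condition under which the error in the Franz--de Sanctis identities \cite[Theorem 3.3]{BP} tends to zero. An example in the Appendix shows that it cannot be omitted.

The theorems of \cite{BP} also assume overlap concentration, symmetry between spins and a product prior, none of which is needed here. Note that our statements concern the perturbed posterior. They do not rule out the replica symmetry breaking predicted in \cite{DB} for an unperturbed model with a correlated prior. When the spins are symmetric, we recover the decoupling property of \cite{BP}.

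\begin{corollary}[Asymptotic decoupling]\label{cor:dec}
In the setting of either theorem, suppose that the law of the random Gibbs measure is invariant under permutations of the sites. Then for all continuous $g_1,\ldots,g_k:\Sigma^n\to\R$,
\[
\lim_{N\to\infty}\E_\lambda\Big|\E\Big\la\prod_{j\le k}g_j(\sigma_j^1,\ldots,\sigma_j^n)\Big\ra-\prod_{j\le k}\E\big\la g_j(\sigma_j^1,\ldots,\sigma_j^n)\big\ra\Big|=0\,.
\]
\end{corollary}

\subsection{Outline of the paper}
Section~\ref{sec:ising} proves Theorem~\ref{th:ising}. Its first three subsections contain all the estimates and are written for both kinds of spins. Only some linear algebra is then left for Theorem~\ref{th:soft}, in Section~\ref{sec:soft}. The corollary is proved in Section~\ref{sec:cor}.

\section{Ising spins: proof of Theorem~\ref{th:ising}}\label{sec:ising}

Until Section~\ref{sec:end}, the spins may be of either kind. Fix a multioverlap $R=R^{(k_1,\ldots,k_n)}_{1,\ldots,n}$ and put $f_\ell(x):=x^{k_\ell}$. Let $\mu_i$ be the law of $\sigma_i$ under $\la\,\cdot\,\ra$, and write $\mu(f):=\int f\,d\mu$. Then
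\begin{equation}\label{eq:split}
\E\big\la(R-\E\la R\ra)^2\big\ra=\E\big\la(R-\la R\ra)^2\big\ra+\Var X\,,\qquad X:=\la R\ra=\frac1N\sum_{i\le N}\prod_{\ell\le n}\mu_i(f_\ell)\,.
\end{equation}
The two terms are the thermal and the quenched fluctuations.

Call a function $P:\Sigma\to[-1,1]$ \emph{probed} if $\kappa P$ belongs to the family $(P_I)$ for arbitrarily small values of $\kappa>0$. For Ising spins, $P(x)=x$ is probed. Fix a probed $P$ and a channel $I$ with $P_I=\kappa P$ and $\kappa\le1/2$. We drop the index $I$, write $s=s_N$ and $F=F_N(\lambda)$, and set
\[
t:=\kappa\lambda_I\in[\kappa/2,\kappa]\,,\qquad q_t(y,x):=(1+tP(x))\,e^{-tP(x)y}\,.
\]
An observation of a spin equal to $x$ has density $q_t(y,x)e^{-y}$ on $y\ge 0$. The $j$th observation contributes $\theta_j(\sigma):=\ln q_t(y_j,\sigma_{i_j})$ to the Hamiltonian.

\subsection{One more observation}
For a function $Z$ of the disorder, let $Z_+$ be its value when $\pi$ is replaced by $\pi+1$ and nothing else is changed. Since $k\,\mathbb P(\pi=k)=s\,\mathbb P(\pi=k-1)$,
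\begin{equation}\label{eq:poisson}
\E[\pi Z]=s\,\E Z_+\,.
\end{equation}
We abbreviate $(i_+,\xi_+,y_+):=(i_{\pi+1},\xi_{\pi+1},y_{\pi+1})$. The pair $(i_+,\xi_+)$ is distributed as $(i_1,\xi_1)$ and is independent of $(\sigma^*,W)$. Hence, by \eqref{eq:nishi} and Bayes' formula,
\begin{equation}\label{eq:bayes}
\la f\ra_+=\frac{\la f(\sigma)\,q_t(y_+,\sigma_{i_+})\ra}{\la q_t(y_+,\sigma_{i_+})\ra}=\E[f(\sigma^*)\mid W,i_+,y_+]\,.
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
For every measurable $f:\Sigma^N\to[-1,1]$,
\[
\E\big[(\la f\ra_+-\la f\ra)^2\big]\le s^{-1/2}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nishi} and \eqref{eq:bayes}, $\la f\ra=\E[\la f\ra_+\mid W]$. Using this and then \eqref{eq:poisson},
\[
\E\big[(\la f\ra_+-\la f\ra)^2\big]=\E\big[\la f\ra_+^2\big]-\E\big[\la f\ra^2\big]=\E\Big[\Big(\frac\pi s-1\Big)\la f\ra^2\Big]\le\E\Big|\frac\pi s-1\Big|\le s^{-1/2}\,.\qedhere
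\]
\end{proof}

\subsection{Thermal fluctuations}
We write $\la f;g\ra:=\la fg\ra-\la f\ra\la g\ra$, so that $|\la f;g\ra|\le\|f\|_\infty\|g\|_\infty$. We will twice use the inequality
\begin{equation}\label{eq:prod}
\Big|\prod_\ell a_\ell-\prod_\ell b_\ell\Big|\le\sum_\ell|a_\ell-b_\ell|\qquad\text{for}\quad a_\ell,b_\ell\in[-1,1]\,.
\end{equation}

\begin{proposition}\label{prop:thermal}
Suppose that each $f_\ell$ is a linear combination of probed functions. Then $\E\la(R-\la R\ra)^2\ra\to0$, uniformly in $\lambda$.
\end{proposition}

\begin{proof}
Let $f:\Sigma^N\to[-1,1]$, and let $\eps$ be the sign of $A:=\la f;(1+tP(\sigma_{i_+}))^{-1}\ra$. Both $A$ and $\eps$ are functions of $(W,i_+)$. Given $(\sigma^*,W,i_+)$, the mean of $y_+$ is $(1+tP(\sigma^*_{i_+}))^{-1}$. So \eqref{eq:nishi} and \eqref{eq:bayes} give
\[
\E|A|=\E\big[\eps\,y_+\,(f(\sigma^*)-\la f\ra)\big]=\E\big[\eps\,y_+\,(\la f\ra_+-\la f\ra)\big]\le3s^{-1/4}\,,
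\]
where the last step uses Cauchy--Schwarz, Lemma~\ref{lem:stab} and $\E y_+^2\le8$. Since $|(1+tP)^{-1}-1+tP|\le2t^2$ and $i_+$ is uniform,
\[
\frac1N\sum_{i\le N}\E\big|\la f;P(\sigma_i)\ra\big|\le\frac{3s^{-1/4}+2t^2}{t}\le\frac{6s^{-1/4}}\kappa+2\kappa\,.
\]
As $\kappa$ can be taken arbitrarily small, the left-hand side tends to $0$, uniformly in $f$ and $\lambda$. By linearity the same holds with $f_\ell$ in place of $P$. We apply this with $f=f_\ell(\sigma_j)$, and conclude because, by \eqref{eq:prod},
\[
\la R^2\ra-\la R\ra^2\le\sum_{\ell\le n}\frac1{N^2}\sum_{i,j\le N}\big|\la f_\ell(\sigma_j);f_\ell(\sigma_i)\ra\big|\,.\qedhere
\]
\end{proof}

\subsection{Quenched fluctuations}
A prime denotes a derivative in $t$, taken with the signal, the base data and the variables $\pi$, $i_j$, $\xi_j$ of all channels held fixed. We start with the usual convexity argument.

\begin{lemma}[Fluctuations of $F'$]\label{lem:convex}
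Under \eqref{eq:hyp}, $s^{-1}\,\E_\lambda\E|F'-\E F'|\to0$.
\end{lemma}

\begin{proof}
With $p=P(\sigma_{i_j})$ and $p^*=P(\sigma^*_{i_j})$,
\begin{equation}\label{eq:theta}
\theta_j'=\frac{p}{1+tp}-\frac{\xi_j\,p}{(1+tp^*)^2}\,,\qquad|\theta_j'|\le2+4\xi_j\,,\qquad|\theta_j''|\le4+16\xi_j\,.
\end{equation}
Let $K:=\sum_{j\le\pi}(4+16\xi_j)$, so that $\E K=20s$. We have $F'=\sum_{j\le\pi}\la\theta_j'\ra$, while $F''$ is $\sum_{j\le\pi}\la\theta_j''\ra$ plus a variance. Thus $|F'|\le K$ and $F''\ge-K$. For $0<\delta<\kappa/2$ and $t\in J:=[\kappa/2,\kappa-\delta]$, put
\[
D(t):=\frac{F(t+\delta)-F(t)}\delta-F'(t)=\frac1\delta\int_0^\delta\big(F'(t+u)-F'(t)\big)\,du\,.
\]
The bound on $F''$ gives $D\ge-\delta K/2$, that is, $|D|\le D+\delta K$. The bound on $F'$ gives $\int_J(F'(t+u)-F'(t))\,dt\le2uK$, so $\int_JD\le\delta K$. Therefore $\int_J\E|D|\le40\delta s$. Now $\E|F'-\E F'|$ is at most $2\sqrt{Nv_N}/\delta+2\E|D|$ on $J$, and at most $40s$ on $[\kappa-\delta,\kappa]$. Averaging over $t$, and then over the other parameters,
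\[
\frac1s\,\E_\lambda\E|F'-\E F'|\le\frac{2\sqrt{Nv_N}}{\delta s}+\frac{240\,\delta}\kappa\,.
\]
Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

For a probability measure $\mu$ on $\Sigma$ and $t\in[0,1/2]$, define
\[
h_t(y):=\int q_t(y,x)\,\mu(dx)\,,\qquad\phi_t(\mu):=\int_0^\infty h_t(y)\ln h_t(y)\,e^{-y}\,dy\,.
\]
This is the mean gain in free entropy when a spin with marginal $\mu$ is observed once. Its Taylor coefficients at $t=0$ have a triangular structure.

\begin{lemma}[Expansion of $\phi_t$]\label{lem:taylor}
The function $t\mapsto\phi_t(\mu)$ is smooth on $[0,1/2]$, and each derivative is bounded uniformly in $t$ and $\mu$. Its Taylor coefficients $c_r(\mu)$ at $0$ satisfy $c_0=c_1=0$ and
\[
c_r(\mu)=\gamma_r\,\mu(P)^r+\rho_r(\mu)\qquad\text{for}\quad r\ge2\,.
\]
Here $\gamma_r>0$, $\rho_2=0$, and $\rho_r$ is a linear combination of products of at most $r-1$ factors of the form $\mu(P^j)$.
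\end{lemma}

\begin{proof}
We have $\frac12e^{-y/2}\le q_t\le\frac32e^{y/2}$ and $|\partial_t^rq_t|\le C_r(1+y)^rq_t$, where $C_r$ denotes constants depending only on $r$. The same bounds hold for $h_t$. Hence, for all $r\ge0$,
\begin{equation}\label{eq:dom}
|\partial_t^r\ln h_t|\le C_r(1+y)^{r+1}\,,\qquad|\partial_t^r(h_t\ln h_t)|\le C_r(1+y)^{r+1}e^{y/2}\,.
\end{equation}
This proves the first claim, and lets us compute $c_r$ by expanding at fixed $y$ and then integrating. For small $t$,
\[
h_t\ln h_t=(h_t-1)+\sum_{k\ge2}\frac{(1-h_t)^k}{k(k-1)}\,,\qquad1-h_t=\sum_{j\ge1}t^j\,b_j(y)\,\mu(P^j)\,,
\]
where the $b_j$ are polynomials and $b_1(y)=y-1$. The term $h_t-1$ contributes nothing, because $h_t(y)e^{-y}$ is a probability density for every $t$. The terms with $2\le k<r$ give $\rho_r$. The term $k=r$ gives $\gamma_r\mu(P)^r$, where, splitting the integral at $y=1$,
\[
r(r-1)\gamma_r=\int_0^\infty(y-1)^re^{-y}\,dy\ge\frac{r!}e-\frac1{r+1}>0\,.\qedhere
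\]
\end{proof}

For a bounded measurable function $g$ of a probability measure on $\Sigma$, which may also depend on $\lambda$, set
\[
\|g\|_X:=\limsup_{N\to\infty}\E_\lambda\Big|\Cov\Big(X,\frac1N\sum_{i\le N}g(\mu_i)\Big)\Big|\,.
\]
This is a seminorm. It vanishes on constants, and satisfies $\|g\|_X\le\|g\|_\infty$ and $\|bg\|_X\le\|b\|_\infty\|g\|_X$ for any function $b$ of $\lambda$ alone. By \eqref{eq:split},
\begin{equation}\label{eq:goal}
\limsup_{N\to\infty}\E_\lambda\Var X=\Big\|\prod_{\ell\le n}\mu(f_\ell)\Big\|_X\,.
\end{equation}

\begin{proposition}\label{prop:key}
Under \eqref{eq:hyp}, $\|c_r\|_X=0$ for every probed $P$ and every $r\ge2$.
\end{proposition}

\begin{proof}
We first show that $\|\phi_t'\|_X=0$, where $t=\kappa\lambda_I$. The Gibbs measure is a symmetric function of the i.i.d.\ pairs $(i_j,\xi_j)_{j\le\pi}$. By this symmetry and \eqref{eq:poisson}, with the convention $\theta_0:=0$,
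\begin{equation}\label{eq:cov}
\frac1s\Cov(X,F')=\frac1s\,\E\big[\pi\,(X-\E X)\la\theta'_\pi\ra\big]=\E\big[(X_+-\E X)\la\theta'_{\pi+1}\ra_+\big]\,.
\end{equation}
By Lemma~\ref{lem:stab} and \eqref{eq:prod}, $X_+-X$ has $L^2$ norm at most $ns^{-1/4}$. By \eqref{eq:theta}, $\la\theta'_{\pi+1}\ra_+$ has $L^2$ norm at most $8$. So we may replace $X_+$ by $X$ in \eqref{eq:cov}, with an error of at most $8ns^{-1/4}$.

Since $X$ is a function of $W$, we can now average over the new observation. The first equality in \eqref{eq:bayes} gives
\[
\la\theta'_{\pi+1}\ra_+=\frac{d}{du}\Big|_{u=t}\ln\int q_u\Big(\frac{\xi_+}{1+uP(\sigma^*_{i_+})},x\Big)\mu_{i_+}(dx)\,,
\]
where $\mu_{i_+}$ does not vary with $u$. Given $(W,i_+)$, the spin $\sigma^*_{i_+}$ has law $\mu=\mu_{i_+}$ by \eqref{eq:nishi}, so the first argument of $q_u$ has density $h_u(y)e^{-y}$. The conditional mean of the logarithm is therefore $\phi_u(\mu_{i_+})$. Its $u$-derivative is bounded by $2+4\xi_+$, so we may differentiate under the expectation:
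\[
\E\big[\la\theta'_{\pi+1}\ra_+\bigm|W\big]=\frac1N\sum_{i\le N}\phi_t'(\mu_i)\,.
\]
Inserting this in \eqref{eq:cov} and using $|X|\le1$, we obtain
\[
\Big|\Cov\Big(X,\frac1N\sum_{i\le N}\phi_t'(\mu_i)\Big)\Big|\le\frac1s\,\E|F'-\E F'|+8ns^{-1/4}\,.
\]
Thus $\|\phi_t'\|_X=0$ by Lemma~\ref{lem:convex}.

We finish by induction on $r$. By Lemma~\ref{lem:taylor} and Taylor's formula,
\[
\Big|\,rc_r-t^{1-r}\Big(\phi_t'-\sum_{2\le j<r}j\,t^{j-1}c_j\Big)\Big|\le C_r\,t\le C_r\,\kappa\,.
\]
The powers of $t$ are bounded functions of $\lambda$, since $t\in[\kappa/2,\kappa]$. So if $\|c_j\|_X=0$ for $2\le j<r$, then $r\|c_r\|_X\le C_r\kappa$. The number $\|c_r\|_X$ does not depend on the chosen channel, and $\kappa$ can be taken arbitrarily small. Hence $\|c_r\|_X=0$.
\end{proof}

\subsection{Concentration of multioverlaps}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:ising}]
Here $P(x)=f_\ell(x)=x$, so Proposition~\ref{prop:thermal} handles the thermal term in \eqref{eq:split}. Identify a measure $\mu$ on $\{-1,1\}$ with its mean $m\in[-1,1]$. By \eqref{eq:goal}, it remains to show that $\|m^n\|_X=0$.

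Each $\mu(P^j)$ equals $1$ or $m$, so by Lemma~\ref{lem:taylor}, $c_r$ is a polynomial in $m$ of degree exactly $r$ for $r\ge 2$. Thus $1,m,c_2,c_3,\ldots$ is a basis of the polynomials, and by Proposition~\ref{prop:key} we only need $\|m\|_X=0$. If the entries of $\sigma^*$ are independent, as in \cite{BP}, this is immediate: by \eqref{eq:nishi},
\[
\Var\Big(\frac1N\sum_{i\le N}\la\sigma_i\ra\Big)\le\Var\Big(\frac1N\sum_{i\le N}\sigma_i^*\Big)\le\frac1N\,.
\]

For a general prior, consider the linear form $L(g):=\partial_mg(1)+\partial_mg(-1)$. With $q^\pm:=q_t(y,\pm1)$ we have $\partial_m(h_t\ln h_t)=\frac12(q^+-q^-)(1+\ln h_t)$, and $h_t=q^\pm$ at $m=\pm1$. The bounds in the proof of Lemma~\ref{lem:taylor} show that $L$ commutes with the $y$-integral and with derivatives in $t$. Since $q^+q^-=1-t^2$,
\[
L(\phi_t)=\frac{2+\ln(1-t^2)}2\int_0^\infty(q^+-q^-)\,e^{-y}\,dy=0\,,
\]
and so $L(c_j)=0$ for all $j$. Now expand $m^r$ in the above basis, for odd $r$. As $L(m^r)=2r$ and $L(m)=2$, the coefficient of $m$ is $r$. Therefore $r\|m\|_X=\|m^r\|_X\le1$, and letting $r\to\infty$ gives $\|m\|_X=0$.
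\end{proof}

\section{Soft spins: proof of Theorem~\ref{th:soft}}\label{sec:soft}

For $a\in\mathbb D^d$ let $Q_a(x):=d^{-1}\sum_{p<d}a_px^p$. This polynomial is probed: for every $j\ge0$, the channel $I=2^{-j}a$ has $P_I=\kappa Q_a$ with $\kappa=d\,2^{-\iota(I)-d-j}\le2^{-j-1}$. If $a$ and $a'$ differ only in the coordinate $p$, then $Q_a-Q_{a'}$ is a non-zero multiple of $x^p$. So Proposition~\ref{prop:thermal} again handles the thermal term in \eqref{eq:split}.

Let $\mathcal A_r$ be the linear span of the functions $\mu\mapsto\mu(x^{p_1})\cdots\mu(x^{p_r})$ with $p_1,\ldots,p_r\ge0$. These spaces increase with $r$. By \eqref{eq:goal}, it suffices to show that $\|\cdot\|_X$ vanishes on $\mathcal A_r$ for all $r\ge2$, and we do so by induction.

Apply Lemma~\ref{lem:taylor} with $P=Q_a$. Then $\|\rho_r\|_X=0$, because $\rho_2=0$ and $\rho_r\in\mathcal A_{r-1}$ for $r\ge3$. As $\gamma_r>0$, Proposition~\ref{prop:key} gives
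\[
\Big\|\Big(\sum_{p<d}a_p\,\mu(x^p)\Big)^r\Big\|_X=0\qquad\text{for all}\quad d\ge1\,,\ a\in\mathbb D^d\,.
\]
The expression inside the seminorm is a polynomial in $a$ of degree $r$. By Lagrange interpolation, each of its coefficients is a linear combination of its values on the grid $\{2^{-1},\ldots,2^{-r-1}\}^d$, and so has seminorm zero. These coefficients are positive multiples of the products $\mu(x^{p_1})\cdots\mu(x^{p_r})$ with $p_1,\ldots,p_r<d$. Since $d$ is arbitrary, $\|\cdot\|_X$ vanishes on $\mathcal A_r$. \qed

\section{Proof of the corollary: asymptotic decoupling}\label{sec:cor}

By the Stone--Weierstrass theorem and linearity, we may assume that each $g_j$ is a monomial. Then $T_j:=N^{-1}\sum_{i\le N}g_j(\sigma_i^1,\ldots,\sigma_i^n)$ is either $1$ or, up to relabelling the replicas, a multioverlap. By the symmetry between sites, the difference in Corollary~\ref{cor:dec} equals $\E\la\prod_jT_j\ra-\prod_j\E\la T_j\ra+O(k^2/N)$, the error coming from repeated sites. Comparing the two products one factor at a time bounds it by $\sum_j\E\la|T_j-\E\la T_j\ra|\ra+O(k^2/N)$. The $\E_\lambda$-average of this tends to zero by Theorem~\ref{th:ising} or~\ref{th:soft}. \qed

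\section*{Appendix}

\subsection*{Proof of \eqref{eq:nishi}}
The term of $\mathcal H_N^{\rm exp}$ indexed by $(I,j)$ is bounded by $2\|P_I\|_\infty(1+\xi_{jI})$, and the sum of these bounds has mean $4s_N\sum_I\|P_I\|_\infty<\infty$. So the series almost surely converges uniformly in $\sigma$. For finitely many channels, \eqref{eq:nishi} is Bayes' formula. As more channels are included, the left-hand side converges by uniform convergence, and the right-hand side by the martingale convergence theorem. The same bound shows that the channels change the mean free entropy by $O(s_N)$, which is negligible on the scale $N$ when $s_N=o(N)$.

\subsection*{The hypothesis on the free entropy cannot be omitted}
Let $\sigma^*$ be uniform on $\{-1,1\}^N$, and let a fair coin, known to the statistician, select the base channel. On heads, each spin is independently revealed with probability $1/4$ and erased otherwise. On tails, each spin is observed after an independent flip of probability $1/4$. The posterior is a product measure. On heads $\la\sigma_i\ra^2$ is $1$ with probability $1/4$ and $0$ otherwise, and on tails $\la\sigma_i\ra^2=1/4$. Hence $R_{1,2}\to1/4$ in both cases, while $R_{1,2,3,4}$ tends to $1/4$ on heads and to $1/16$ on tails.

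Now add the perturbations of \cite{BP}, with gaussian strength $\eps_N\to0$ and with $s_N=o(N)$. They are sums of one-site terms, and the supremum norm of the term at a given site has mean $O(\sqrt{\eps_N}+s_N/N)$. So the posterior remains a product measure and the limits are unchanged. This model has a product prior, symmetric spins and a concentrated overlap, yet $R_{1,2,3,4}$ does not concentrate.

\end{document}
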